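# Full-contrast stripe ground states of spin-orbit-coupled Floquet spinor Bose gases with arbitrarily weak ferromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that periodic driving stabilizes a two-momentum stripe phase in a spin-orbit-coupled spin-1 condensate for every ferromagnetic ratio $-1<c_2/c_0<0$, including that of $^{87}$Rb. The drive can be realized with the quadratic Zeeman field alone. For small mean-field energy we prove, without a variational ansatz, that the ground state of the Floquet energy functional is an exactly periodic stripe, unique up to translation and global phase. Between drive pulses, all three spin components have unit contrast. The phase boundary is found in closed form in the dilute limit, and an explicit inequality covers $^{87}$Rb at experimental densities. We also show that the ferromagnetic Floquet stripe reported earlier for $^7$Li results from a sign error.

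## I. INTRODUCTION

Raman spin-orbit coupling gives a Bose-Einstein condensate (BEC) a dispersion with several minima [1]. Coherent occupation of two of them produces a stripe phase with supersolid properties [2,3]. The spinors at the two minima overlap, so the stripe modulates the total density, and the spin-dependent interaction must pay for this modulation. In $^{87}$Rb that interaction is very weak, and stripes survive only at small Raman coupling.

The spin-1 system [4] has several stripe phases [5,6]. For ferromagnetic interactions the known one occupies three minima, within a window of quadratic Zeeman field of width of order $|c_2|\bar n$ [6,7]. Proposed routes to more visible stripes include bilayers [8], excited states [7] and spin-tensor–momentum coupling [9]. Closest to our mechanism is the magnetic superstripe of Luo and Zhang [10]. They couple two states to a far-detuned third one and obtain a highly visible spin modulation with uniform total density. The idea of removing the density cost, so that weak spin interactions decide the phase, is already present there. We know of no proof, in any of these settings, that the stripe minimizes the energy among all wave functions.

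Floquet engineering offers another route. Modulating the Raman intensity tunes the spin-orbit coupling [11], and for spin 1 it also couples $m_F=1$ directly to $m_F=-1$ [12]. Modulating the quadratic Zeeman field changes the spin-exchange interaction [13]. Zhang, Chen, Lyu and Zhang [14] applied the latter drive to the spin-orbit-coupled gas. Using a variational ansatz, they reported a high-contrast two-momentum stripe, called S4, for $c_2/c_0=-1/2$ ($^7$Li). They found no such phase for $^{87}$Rb.

Here we obtain a two-momentum stripe for all ferromagnetic gases. Our results are the following.

(i) The Floquet spin-exchange term in Ref. [14] has the wrong sign. With the correct sign, the S4 trial state never lies below the plane waves for $-1/2\le c_2/c_0<0$, whatever the waveform.

(ii) When the Rabi frequency is comparable to the driving frequency, the overlap $\sigma$ of the two minima can be tuned through zero. For every $-1<c_2/c_0<0$ we prove that, at low density, a stripe is the unique ground state in an explicit open region (Theorem 1). This region is unbounded in the quadratic Zeeman field. Besides unit contrast in the components, the stripe has total-density contrast close to $|\sigma|$. Any value below $\sqrt{|c_2|/(c_0+|c_2|)}$ can be reached, which is $0.068$ for $^{87}$Rb and $0.577$ for $^7$Li.

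(iii) An inequality with explicit constants (Theorem 2) shows that, for $^{87}$Rb at $\bar nc_0=E_R$, every ground state has root-mean-square local contrast above $0.95$.

Section II derives the Floquet functionals, and Sec. III solves the single-particle problem. Section IV treats the interacting gas, and Sec. V concludes.

## II. MODEL

We use the model and recoil units of Ref. [14]. The spinor $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ lives in a periodic box of any dimension, and $\langle\cdot\rangle$ is the spatial average. We normalize $n=\Phi^\dagger\Phi$ by $\langle n\rangle=1$. The identity $|\Phi^\dagger\mathbf F\Phi|^2=n^2-|A|^2$, with $A=2\Phi_1\Phi_3-\Phi_2^2$, gives the energy per particle

$$
\Big\langle \Phi^\dagger H(t)\Phi+\frac g2n^2+\frac\beta2|A|^2\Big\rangle ,\qquad
H(t)=-\nabla_\perp^2+(p+2F_z)^2+[\varepsilon+\xi(t)]F_z^2+\frac{\Omega(t)}{\sqrt2}F_x . \tag{1}
$$

Here $p=-i\partial_x$, $g=\bar n(c_0+c_2)$ and $\beta=-\bar nc_2$, where $\bar n$ is the mean density. A stable ferromagnetic gas has $g,\beta>0$. The drive has period $T=2\pi/\omega$, and an overline denotes a time average. As in Ref. [14], we work at leading order in the high-frequency expansion [15]. All statements about ground states refer to the averaged functional.

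**Weak Raman coupling.** Let $\Omega\ll\omega$ be constant. Put $\Phi=e^{-i\varphi(t)F_z^2}\Psi$ with $\dot\varphi=\xi$, choosing the constant in $\varphi$ so that $\overline{e^{i\varphi}}$ is real. Averaging multiplies $\Omega$ by $\overline{e^{i\varphi}}$ and gives

$$
\overline{|A|^2}=4|\Psi_1\Psi_3|^2+|\Psi_2|^4-4\,\mathrm{Re}\big(j\,\Psi_1^*\Psi_3^*\Psi_2^2\big),\qquad j=\overline{e^{2i\varphi}},\quad |j|\le1 . \tag{2}
$$

For $\xi=\alpha\cos\omega t$ we have $j=J_0(2\alpha/\omega)$. The added exchange coefficient is therefore $c_f=c_2[J_0(2\alpha/\omega)-1]$, whose expansion agrees with Ref. [13]. Reference [14] uses the opposite sign. That amounts to $j=2.32$ at $\alpha/\omega=1.6$, a value no waveform can produce.

**Strong Raman coupling.** Now let $\xi=0$ and $\Omega(t)/\sqrt2=R+\dot\chi(t)$, where $\chi$ is of order one and $\chi(t+T/2)=-\chi(t)$. The transformation $\Phi=e^{-i\chi F_x}\Psi$ is a spin rotation, so it leaves the interaction unchanged. It rotates $F_z$ toward $F_y$, and the terms odd in $\chi$ average to zero. The result is

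$$
H'=-\nabla^2+2\kappa pF_z+RF_x-q\Big[\frac f2F_z^2+\Big(1-\frac f2\Big)F_y^2\Big], \tag{3}
$$

$$
q=-(4+\varepsilon),\qquad \kappa=2\,\overline{\cos\chi},\qquad f=2\,\overline{\cos^2\chi}.
$$

For $\chi=\chi_0\sin\omega t$ this is the Hamiltonian of Ref. [12], with $\kappa=2J_0(\chi_0)$ and $f=1+J_0(2\chi_0)$.

Our main example is a train of Raman pulses of alternating sign. Each pulse moves $\chi$ linearly between $-\pi/2$ and $\pi/2$, and $\chi$ is constant between pulses. Then $f$ equals the duty cycle, and $\kappa=4f/\pi$.

Equation (3) can also be reached at constant $\Omega$ by driving only $\xi(t)$. A kick of area $\pi$ applies $e^{-i\pi F_z^2}=\mathrm{diag}(-1,1,-1)$. This reverses $F_x$ and preserves every other term of Eq. (1). A sequence of kicks is thus equivalent to switching the sign of $\Omega$, and a small timing imbalance supplies $R$. Two kicks per period give a triangular $\chi$. With amplitude $2.25$, it has $\kappa=0.69$ and $f=0.78$. Additional rapid kicks hold $\chi$ nearly constant and approximate the pulse train arbitrarily well.

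## III. PHASE DIAGRAM OF THE NONINTERACTING FLOQUET GAS

Write $\Psi_{1,3}=(b\pm iv)/\sqrt2$ and $\Psi_2=z$, and denote $\partial_x$ by a prime. Then

$$
\langle\Psi^\dagger H'\Psi\rangle+q=\Big\langle|\nabla\Psi|^2+4\kappa\,\mathrm{Re}(b^*v')+2R\,\mathrm{Re}(b^*z)+q\Big(1-\frac f2\Big)|b|^2+\frac{qf}2|z|^2\Big\rangle . \tag{4}
$$

Fix a drive with $\kappa,f>0$. We trade the static parameters $(q,R)$ for an angle $\vartheta\in(0,\pi/2)$ and a number $\sigma$. With $c=\cos\vartheta$ and $s=\sin\vartheta$, set

$$
q=\frac{8\kappa^2c^2(s^2-\sigma c^2)}{2c^2-f},\qquad R=sc\Big[2\kappa^2(1+\sigma)+\frac{qf}{2c^2}\Big] \tag{5}
$$

on the domain

$$
2c^2>f,\qquad |\sigma|<1,\qquad \sigma c^2<s^2 . \tag{6}
$$

Define $w=cb-sz$, $\zeta=sb+cz$, $\psi=(v,w,\zeta)$ and

$$
k_1=\kappa c(1-\sigma),\quad k_2=\kappa c(1+\sigma),\quad \Delta=k_2^2+\frac{qf}{2c^2}>0,\quad K\psi=(-k_1w-2\kappa s\zeta,\;k_2v,\;0).
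$$

The single-particle energy is then a sum of squares:

$$
\langle\Psi^\dagger H'\Psi\rangle+q+k_2^2=\big\langle|\nabla_\perp\psi|^2+|\psi'-K\psi|^2+\Delta|\zeta|^2\big\rangle . \tag{7}
$$

To check this, use $k_1w+2\kappa s\zeta=2\kappa b-k_2w$. The terms linear in derivatives equal $4\kappa\,\mathrm{Re}(b^*v')$ up to a total derivative. The terms without derivatives are

$$
4\kappa^2|b|^2-4\kappa k_2\mathrm{Re}(b^*w)+k_2^2n+(\Delta-k_2^2)|\zeta|^2 .
$$

They match Eq. (4) plus $k_2^2n$ by Eq. (5).

The single-particle ground states therefore satisfy $\zeta=0$ and $\psi'=K\psi$. They are spanned by

$$
\frac{e^{\pm ikx}}{\sqrt2}\big(\pm i\sqrt{1-\sigma},\ \sqrt{1+\sigma},\ 0\big),\qquad k=\kappa c\sqrt{1-\sigma^2}. \tag{8}
$$

The band has exactly two global minima, and **$\sigma$ is the overlap of their spinors**. Since these spinors determine $(\vartheta,\sigma)$, the continuous map (5) is injective. It therefore sends open sets to open sets of the $(\varepsilon,R)$ plane.

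Without the drive and with $\Omega\ne0$, the lowest-band spinors can be chosen with positive components after a fixed sign change of $\Psi_2$. Their overlap then never vanishes. The induced $F_y^2$ term removes this restriction.

## IV. PHASE DIAGRAM OF THE INTERACTING FLOQUET GAS

### A. Weak Raman coupling

The S4 trial states of Ref. [14] have the form

$$
C_+e^{ikx}(x_1,x_2,x_3)+C_-e^{-ikx}(x_3,x_2,x_1),
$$

with a real unit spinor and $k\neq0$.

**Proposition.** *Let $-1/2\le c_2/c_0<0$, and use Eq. (2) with any $|j|\le1$. For every such trial state there is a plane wave whose energy is no higher.*

*Proof.* The energy is affine in $|C_+C_-|^2$, so it suffices to treat $|C_+|=|C_-|$. Compare with the plane wave $e^{ikx}(|x_1|,\pm x_2,|x_3|)$, choosing the sign to minimize the Rabi energy. Its single-particle energy is no higher than that of the stripe.

Put $t=x_1x_3$, $y_1=x_1^2+x_3^2$, $y_2=x_2^2$ and $J=\mathrm{Re}\,j$. The stripe has

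$$
\langle n^2\rangle=1+\tfrac12(y_2+2t)^2,\qquad
\langle\overline{|A|^2}\rangle=\tfrac12(4t^2+y_2^2-4Jty_2)+y_1^2+y_2^2-2Jy_1y_2 .
$$

The plane wave has $\langle n^2\rangle=1$ and $\overline{|A|^2}=4t^2+y_2^2-4J|t|y_2$. Since $g\ge\beta$, the interaction energy of the stripe exceeds that of the plane wave by at least $\beta D/2$, where

$$
D=y_1^2+y_2^2-2Jy_1y_2+2(1-J)ty_2+4J|t|y_2 .
$$

At $J=1$ we have $D=(y_1-y_2)^2+4|t|y_2\ge0$. At $J=-1$ we have $D\ge(y_1+y_2)^2-8|t|y_2\ge0$, because $2|t|\le y_1$. As $D$ is affine in $J$, it is nonnegative on $[-1,1]$. ∎

We do not revisit the antiferromagnetic results of Ref. [14], which use the same coefficient $c_f$.

### B. Strong Raman coupling

Up to a constant, the averaged energy per particle is

$$
\mathcal E[\psi]=\big\langle|\nabla_\perp\psi|^2+|\psi'-K\psi|^2+\Delta|\zeta|^2+V\big\rangle,\qquad V=\frac g2(n-1)^2+\frac\beta2|A|^2, \tag{9}
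$$

with $A=v^2+b^2-z^2$. Let $\tilde v=v/\sqrt{1-\sigma}$ and $\tilde w=w/\sqrt{1+\sigma}$, and introduce

$$
\rho=|\tilde w|^2+|\tilde v|^2,\qquad X=|\tilde w|^2-|\tilde v|^2,\qquad Y+iM=2\tilde w^*\tilde v,\qquad r=\rho+|\zeta|^2 .
$$

Then $\rho^2=X^2+Y^2+M^2$ and $n=r+\sigma X$. The ratio $M/\rho$ is the local population imbalance between the two minima.

Let $K_0\psi=(-k_1w,k_2v,0)$. From now on a dot denotes the derivative along the flow $\psi'=K_0\psi$. This flow conserves $\rho$, $M$ and $\zeta$, while $\dot X=2kY$ and $\dot Y=-2kX$.

On $\zeta=0$,

$$
A=a_+(\tilde w^2+\tilde v^2)-a_-(\tilde w^2-\tilde v^2),\qquad a_+=c^2-\sigma s^2,\quad a_-=s^2-\sigma c^2 ,
$$

and hence

$$
|A|^2=a_+^2(\rho^2-M^2)+a_-^2(\rho^2-Y^2)-2a_+a_-\rho X .
$$

Separating the oscillating terms gives, for $\zeta=0$ and any constant $\lambda$,

$$
V-\lambda n=\frac g2(\rho-1)^2+\frac P2\rho^2-\lambda\rho+\frac\Lambda2M^2+\dot\Sigma , \tag{10}
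$$

where

$$
P=\beta\Big(\frac{a_-^2}2+a_+^2\Big)+\frac{g\sigma^2}2,\qquad
\Lambda=\beta\Big(\frac{a_-^2}2-a_+^2\Big)-\frac{g\sigma^2}2, \tag{11}
$$

$$
\Sigma=-\frac Y{2k}\Big[g\sigma(\rho-1)-\lambda\sigma-\beta a_+a_-\rho+\frac{g\sigma^2+\beta a_-^2}4X\Big]. \tag{12}
$$

A plane wave from Eq. (8) thus has energy $(P+\Lambda)/2$. The equal superposition $\psi=u_0(kx)$, with

$$
u_0(\tau)=\big(-\sqrt{1-\sigma}\sin\tau,\ \sqrt{1+\sigma}\cos\tau,\ 0\big),
$$

has energy $P/2$. The next theorem replaces this comparison by a statement about all wave functions.

**Theorem 1.** *Let $(\kappa,f,\vartheta,\sigma)$ range over a compact subset of the domain (6), and let $g$ and $\beta/g$ be bounded. Put $\eta=\beta+g|\sigma|$. There is $\eta_0>0$ such that the following holds whenever*

$$
\Lambda>0,\qquad \eta^2\le\eta_0\Lambda . \tag{13}
$$

*There exist a real profile $u=u_0+O(\eta)$, a wave number $k_*=k+O(\eta)$ and an energy $e_*=P/2+O(\eta^2)$. The profile obeys $u(\tau+\pi)=-u(\tau)$, with $v$ odd and $w,\zeta$ even. In every periodic box, every normalized $\psi$ satisfies $\mathcal E[\psi]\ge e_*$. Equality holds if and only if*

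$$
\psi=e^{i\phi}u(k_*x+\tau_0)
$$

*for constants $\phi$ and $\tau_0$.*

Equality is attained when the box length is a multiple of $2\pi/k_*$, so $e_*$ is the bulk ground-state energy.

*Proof.* We use the calibration method of the calculus of variations, which here means constructing a Hamilton–Jacobi subsolution (see, e.g., Ref. [16]). Gradients and dot products refer to $\mathbb C^3=\mathbb R^6$. Constants $C$ are uniform in the parameters. Since $\Lambda\le P\le C\eta\le Cg$, condition (13) implies $\eta\le C\eta_0$.

*Step 1: a periodic solution.* Consider $\mathcal E[u(k_*x)]$ as a function of $k_*$ and of real, normalized $H^1$ profiles $u$ with the stated symmetries. Write

$$
V=\frac g2(r-1)^2+V_1,\qquad V_1=g\sigma(r-1)X+\frac g2\sigma^2X^2+\frac\beta2|A|^2 .
$$

The polynomial $V_1$ has coefficients $O(\eta)$. Without $V_1$, the functional is a sum of squares that vanishes at $(u_0,k)$.

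A null vector $(h,\delta k)$ of its Hessian has $h_\zeta=0$ and satisfies

$$
(k\partial_\tau-K_0)h=-\delta k\,\partial_\tau u_0 .
$$

In the variables $(\tilde v,\tilde w)$ this operator is skew-adjoint, with kernel spanned by $u_0$ and $\partial_\tau u_0$. Its range is orthogonal to its kernel, so $\delta k=0$. Normalization excludes $h\propto u_0$, and parity excludes $h\propto\partial_\tau u_0$. The Hessian is a positive definite form plus a compact one, so it is coercive. This holds uniformly for bounded $g\ge0$.

The implicit function theorem gives a critical point $(u,k_*)=(u_0,k)+O(\eta)$. The differential equation upgrades this estimate to every $C^j$ norm. The imposed symmetries are symmetries of Eq. (9), so $\psi_*(x)=u(k_*x)$ solves the full equations

$$
\Pi=2(\psi_*'-K\psi_*),\qquad \Pi'=\nabla U-K^T\Pi,\qquad U=\Delta|\zeta|^2+V-\lambda n . \tag{14}
$$

Here $\lambda$ is the Lagrange multiplier. Pairing Eq. (14) with $\psi_*$ gives

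$$
\lambda=g\langle(n-1)^2\rangle+\beta\langle|A|^2\rangle+O(\eta^2)=P+O(\eta^2).
$$

Direct evaluation gives $e_*:=\mathcal E[\psi_*]=P/2+O(\eta^2)$. Finally, stationarity in $k_*$ gives

$$
\oint\Pi\cdot d\psi_*=0 . \tag{15}
$$

*Step 2: reduction to a pointwise inequality.* For any smooth real function $S(\psi)$,

$$
|\psi'-K\psi|^2+U=\big|\psi'-K\psi-\tfrac12\nabla S\big|^2+G+\frac{dS}{dx},\qquad
G=U-\nabla S\cdot K\psi-\tfrac14|\nabla S|^2 . \tag{16}
$$

Let $\mathcal T=\{e^{i\phi}u(\tau)\}$, a two-dimensional torus in $\mathbb C^3$. Suppose that $S$ is phase invariant and that $\nabla S=\Pi$ along $\psi_*$. Writing $S''$ for the Hessian of $S$, Eq. (14) gives

$$
\nabla G=\nabla U-K^T\Pi-S''\psi_*'=\Pi'-\Pi'=0
$$

along $\psi_*$. Thus $G$ is critical on $\mathcal T$ and equals a constant $e$ there. We now construct such an $S$ with $G>e$ off $\mathcal T$.

*Step 3: construction of $S$.* Near $\mathcal T$, use coordinates $(\phi,\theta)$ and $y=(r,M,\hat\zeta)$ defined by

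$$
\tilde w\mp i\tilde v=\sqrt{\rho\pm M}\;e^{i(\phi\pm\theta)},\qquad \zeta=e^{i\phi}\hat\zeta . \tag{17}
$$

They are defined up to $(\phi,\theta,\hat\zeta)\to(\phi+\pi,\theta\pm\pi,-\hat\zeta)$. The flow of $K_0$ changes only $\theta$, at rate $k$. The torus $\mathcal T$ is a graph

$$
y_*(\theta)=(r_*,0,\hat\zeta_*)=(1,0,0)+O(\eta),
$$

with $\hat\zeta_*$ real.

Complex conjugation reverses $\phi$, $M$ and $\mathrm{Im}\,\hat\zeta$. Since $\Pi$ is real and $\Sigma$ is invariant under conjugation, along $\psi_*$ we can write

$$
\Pi\cdot d\psi-d\Sigma=B_1(\theta)\,d\theta+B_2(\theta)\,dr+B_3(\theta)\,d\,\mathrm{Re}\,\hat\zeta .
$$

The $B_i$ and their derivatives are $O(\eta)$. Define

$$
S_1=B_0(\theta)+B_2\,(r-r_*)+B_3\,(\mathrm{Re}\,\hat\zeta-\hat\zeta_*),\qquad
\partial_\theta B_0=B_1+B_2\partial_\theta r_*+B_3\partial_\theta\hat\zeta_* .
$$

By Eq. (15), $\partial_\theta B_0$ has zero mean, and we take $B_0$ to have zero mean too. The functions $B_0,B_2,r_*$ are $\pi$-periodic, while $B_3,\hat\zeta_*$ are $\pi$-antiperiodic. Hence $S_1$ is single valued.

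Let $\mathcal N=\{|r-1|,|M|,|\zeta|\le1/8\}$, which contains $\mathcal T$ for small $\eta$. Choose a smooth cutoff $\Xi_1(r,M,|\zeta|^2)$ equal to one on $\mathcal N$ and supported where the same three quantities are at most $1/4$.

Since $|\lambda|\le Cg$ and $n\ge(1-|\sigma|)r$, there is a fixed $r_1\ge2$ such that

$$
U\ge\Delta|\zeta|^2+g\qquad\text{for } r\ge r_1 . \tag{18}
$$

Choose a smooth $\Xi_0(r)\in[0,1]$ equal to one for $r\le r_1$ and zero for $r\ge2r_1$. Then

$$
S=\Xi_0\Sigma+\Xi_1S_1
$$

is phase invariant, satisfies $\nabla S=\Pi$ along $\psi_*$, and is $O(\eta)$ together with its derivatives.

*Step 4: expansion of $G$.* Put

$$
\mathcal Q=\Delta|\zeta|^2+\frac{g+P}2(r-1)^2+\frac\Lambda2M^2 .
$$

We use Eq. (10), the estimate $\lambda=P+O(\eta^2)$, and the fact that $(K-K_0)\psi$ is proportional to $\zeta$. For $r\le r_1$ these give

$$
G=\mathcal Q-\frac P2-k\,\Xi_1\big[\partial_\theta B_0+(r-1)\partial_\theta B_2\big]+\mathrm{Re}(\zeta^*E_1)+E_2 . \tag{19}
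$$

Here $E_1=O(\eta)$ and $E_2=O(\eta^2)$ in the $C^2$ norm. The term $E_1$ collects all contributions of order $\eta$ that vanish at $\zeta=0$.

On $\mathcal T$, Eq. (19) reads $e=-P/2-k\,\partial_\theta B_0+O(\eta^2)$. Averaging over $\theta$, and also using $\partial_rG=0$ on $\mathcal T$, we obtain

$$
e=-\frac P2+O(\eta^2),\qquad \partial_\theta B_0=O(\eta^2),\qquad |\partial_\theta B_2|\le C(g+P)\eta+C\eta^2 . \tag{20}
$$

*Step 5: positivity.* There are three regions.

(a) In $\mathcal N$, fix $(\phi,\theta)$ and expand about $y_*$, writing $\delta y=y-y_*$. The constant and linear terms of $G-e$ vanish. The bracket in Eq. (19) is affine in $y$, so it does not contribute to the Taylor remainder.

On the segment from $y_*$ to $y$ we have $|\hat\zeta|\le C\eta+|\delta\hat\zeta|$. The remainder from $E_1$ and $E_2$ is therefore at most $C\eta|\delta\hat\zeta||\delta y|+C\eta^2|\delta y|^2$. Since $g+P\ge\Lambda$,

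$$
G-e\ge\frac\Delta2|\delta\hat\zeta|^2+\frac\Lambda2(\delta r^2+M^2)-C\eta^2|\delta y|^2\ge\frac\Lambda C|\delta y|^2 \tag{21}
$$

for small $\eta_0$.

(b) Outside $\mathcal N$ with $r\le r_1$, we have $\mathcal Q\ge\Lambda/C$. Equations (19) and (20) give

$$
G-e\ge\mathcal Q-C\eta|\zeta|-C(g+P)\eta|r-1|-C\eta^2\ge\tfrac12\mathcal Q-C\eta^2>0 .
$$

(c) For $r_1\le r\le2r_1$, the expansion of Step 4 gives

$$
G=(1-\Xi_0)U+\Xi_0(\mathcal Q-P/2)+O(\eta|\zeta|+\eta^2),
$$

because $\nabla r\cdot K\psi=O(|\zeta|)$. By Eq. (18), $G-e\ge g/2-C\eta^2>0$. For $r\ge2r_1$ we simply have $G=U\ge g>e$.

*Step 6: conclusion.* Integrating Eq. (16) over the box gives

$$
\mathcal E[\psi]-(\lambda+e)=\Big\langle|\nabla_\perp\psi|^2+\big|\psi'-K\psi-\tfrac12\nabla S\big|^2+G-e\Big\rangle\ge0 . \tag{22}
$$

The right side vanishes for $\psi_*$, so $\lambda+e=e_*$. If it vanishes for $\psi$, then $\psi$ depends only on $x$, takes values in $\mathcal T$, and solves the same first-order equation as $\psi_*$. Hence $\psi=e^{i\phi}u(k_*x+\tau_0)$. ∎

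**Phase boundary.** Fix any ratio $-1<c_2/c_0<0$ and let $\bar n\to0$. Then $\eta^2=O(\bar n^2)$ while $\Lambda\propto\bar n$. The stripe is therefore the ground state at low density whenever

$$
\boxed{\;|c_2|\big[(s^2-\sigma c^2)^2-2(c^2-\sigma s^2)^2\big]>(c_0+c_2)\,\sigma^2 .\;} \tag{23}
$$

This boundary is sharp in the dilute limit. Step 1 does not use the sign of $\Lambda$, and for $\Lambda<0$ a plane wave lies below the stripe by $|\Lambda|/2+O(\bar n^2)$.

At $\sigma=0$, condition (23) becomes $c^2<\sqrt2-1$, **independently of $c_2/c_0$**. Also $\eta=\beta$ there, so Theorem 1 needs only $|c_2|\bar n$ to be small, not $c_0\bar n$.

The phase exists for every drive with $\kappa>0$ and $0<f<2(\sqrt2-1)\simeq0.83$. This includes the two-kick drive of Sec. II and sinusoidal modulation with $\chi_0=2$. Along $\sigma=0$, the parameter $q$ increases to infinity as $c^2$ decreases to $f/2$. For the pulse train with $f=1/3$, the stripe region is thus a band in the $(\varepsilon,R)$ plane that extends over all $\varepsilon<-4.71$. For weak spin interactions its width in $\sigma$ scales as $\sqrt{|c_2|/c_0}$.

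**Contrast.** The contrast of a density is $(n_{\max}-n_{\min})/(n_{\max}+n_{\min})$. In the laboratory frame,

$$
\Phi_2=z\cos\chi-ib\sin\chi .
$$

Both $b$ and $z$ are even and antiperiodic, so both vanish at $\tau=\pi/2$. The $m_F=0$ component therefore has contrast exactly one throughout the driving cycle.

Between pulses $\chi=\pm\pi/2$, and the three densities are

$$
\tfrac12(v\mp z)^2,\qquad b^2,\qquad \tfrac12(v\pm z)^2 .
$$

Each is the square of a nonzero real antiperiodic function, which must have a zero. **All three contrasts then equal one.**

The total density is $n=1+\sigma\cos2\tau+O(\eta)$ at all times. As $c\to0$, which is allowed by taking $f<2c^2$, condition (23) becomes $\sigma^2<|c_2|/(c_0+|c_2|)$. This gives the total-density contrasts stated in result (ii).

**Excitations.** Expanding Eq. (22) to second order in a perturbation $h$ gives the form

$$
\Big\langle|\nabla_\perp h|^2+\big|h'-Kh-\tfrac12S''h\big|^2+\tfrac12G''(h,h)\Big\rangle\ge0 .
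$$

It is nonnegative at every quasimomentum, so all Bogoliubov frequencies are real. By Eq. (21), a zero mode is tangent to $\mathcal T$ at each point. It is then a combination of $i\psi_*$ and $\psi_*'$, and the first two terms force its coefficients to be constant. The only zero modes are the two Nambu-Goldstone modes of phase and translation.

### C. Rubidium at finite density

We have not computed $\eta_0$. The following estimate has a weaker conclusion than Theorem 1, but all its constants are explicit.

**Theorem 2.** *Let $\sigma=0$, $\Lambda>0$ and $\Delta'=\Delta-\beta/2>0$, and define*

$$
\mathcal R=\beta^2\Big[\frac1{36k^2}+\frac{(\tan\vartheta+\sqrt3)^2}{9\Delta'}+\frac1{32g}\Big].
$$

*Every normalized state with $\mathcal E\le P/2$ satisfies*

$$
\Big\langle\frac{M^2}\rho\Big\rangle\le\frac{2\mathcal R}\Lambda,\qquad
\big\langle|\nabla_\perp\psi|^2+|\psi'-K\psi|^2+\Delta'|\zeta|^2\big\rangle\le4\mathcal R . \tag{24}
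$$

*This includes every ground state in a box whose length is a multiple of $2\pi/k$.*

*Proof.* Put $a=|A|/n\le1$ and $W=|A|^2/n$. Since $n^2\ge2n-1$,

$$
|A|^2\ge W+(n-1)\big(a^2-\tfrac12\big)+\tfrac12(n-1).
$$

The last term averages to zero, and $|a^2-\frac12|\le\frac12$. Completing the square in $n-1$ gives

$$
\langle V\rangle\ge\frac\beta2\langle W\rangle-\frac{\beta^2}{32g}.
$$

Direct differentiation gives $|\nabla W|^2=4n(4a^2-3a^4)\le16n/3$. Hence

$$
W(\psi)\ge W(v,w,0)-\frac4{\sqrt3}\sqrt n\,|\zeta| .
$$

Equation (10) at $\sigma=0$ gives

$$
\frac\beta2W(v,w,0)=\frac P2\rho+\frac\Lambda2\frac{M^2}\rho+\dot S_2,\qquad
S_2=\frac\Sigma\rho=\frac\beta{2k}\Big(c^2s^2Y-\frac{s^4}4\frac{XY}\rho\Big).
$$

The gradients of $X$, $Y$ and $M$ are orthogonal and have length $2\sqrt\rho$. It follows that

$$
|\nabla(XY/\rho)|^2=4\rho\Big[\frac{X^2+Y^2}{\rho^2}-\frac{3X^2Y^2}{\rho^4}\Big]\le4\rho .
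$$

With $c^2s^2+s^4/4\le1/3$, this yields $|\nabla S_2|\le\beta\sqrt\rho/(3k)$.

Since $dS_2/dx$ averages to zero, $\langle\dot S_2\rangle=-\langle\nabla S_2\cdot(\psi'-K_0\psi)\rangle$. Moreover,

$$
|\psi'-K_0\psi|\le|\psi'-K\psi|+2k\tan\vartheta\,|\zeta| .
$$

Let $t_1^2=\langle|\psi'-K\psi|^2\rangle$ and $t_2^2=\langle|\zeta|^2\rangle$. Using $\langle\rho\rangle=1-t_2^2$, $P\le\beta$ and the Cauchy-Schwarz inequality, we find

$$
\mathcal E-\frac P2\ge\langle|\nabla_\perp\psi|^2\rangle+t_1^2+\Delta't_2^2+\frac\Lambda2\Big\langle\frac{M^2}\rho\Big\rangle-\frac\beta{3k}t_1-\frac{2\beta}3(\tan\vartheta+\sqrt3)\,t_2-\frac{\beta^2}{32g}.
$$

The left side is nonpositive. Minimizing over $t_1$ and $t_2$ gives the first bound in Eq. (24). Using only half of the quadratic terms to absorb the linear ones gives the second. ∎

The second bound says that the state locally follows the rotation $\psi'=K\psi$. Up to terms of order $\zeta$, the $m_F=0$ density is proportional to

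$$
|w|^2=\tfrac12\big[\rho+\sqrt{\rho^2-M^2}\cos2\theta\big].
$$

Its local contrast is thus $\mathcal C=\sqrt{1-M^2/\rho^2}$. The first bound controls the density-weighted mean square of this contrast:

$$
\langle\rho\,\mathcal C^2\rangle=1-\langle|\zeta|^2\rangle-\langle M^2/\rho\rangle .
$$

As an example, take the pulse train with $f=1/3$, $c^2=1/4$ and $\sigma=0$. Then

$$
\kappa=\frac4{3\pi},\quad \varepsilon=-5.62,\quad R=0.624,\quad k=0.212,\quad \Delta=1.126,\quad \Lambda=\frac{7\beta}{32}.
$$

For 790 nm Raman beams the stripe period is $1.86\ \mu$m. With $c_2/c_0=-0.0047$ for $^{87}$Rb [7], Eq. (24) gives the following bounds.

| $\bar nc_0/E_R$ | $\langle M^2/\rho\rangle$ | $t_1/k$ | $\langle\rho\,\mathcal C^2\rangle^{1/2}$ |
|---|---|---|---|
| 0.2 | $<0.017$ | $<0.013$ | $>0.99$ |
| 1 | $<0.079$ | $<0.061$ | $>0.95$ |

An experiment would face requirements that these theorems do not address. The peak Rabi frequency is about $\sqrt2\,\omega/f$, so the high-frequency regime needs strong Raman beams. We have not analyzed spontaneous emission, Floquet heating or a trap. A first-order estimate also requires a linear Zeeman detuning smaller than about $2\Lambda/k$.

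## V. CONCLUSION

With the correct exchange coefficient, driving the quadratic Zeeman field at weak Raman coupling does not make the S4 trial state favorable for $^7$Li or $^{87}$Rb. At strong Raman coupling, the same control tunes the overlap of the band minima through zero. A two-momentum stripe then becomes the ground state for every ferromagnetic ratio.

For small mean-field energy we proved that this stripe is exactly periodic, unique up to symmetry, and stable. Between pulses it has unit contrast in all three components, and in the dilute limit its boundary is given by Eq. (23). For $^{87}$Rb at experimental densities we proved near-unit local contrast in every ground state. Exact periodicity at a specified density would require a quantitative value of $\eta_0$.
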